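# Quasi-Long-Range Order and Reentrant Néel Order in the Random-Exchange Spin-1/2 XXZ Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the interacting XXZ chain with random planar exchange is studied by exact methods. For every antiferromagnetic Ising coupling, and for continuously distributed disorder of any strength, the averaged longitudinal correlations on a ring of $N$ sites are proved to satisfy $\sum_l l\,|C_N(l)|\to\infty$. Their decay exponent therefore cannot exceed the random singlet value 2. Spontaneous dimerization, which earlier general bounds left open, is excluded, and the thermodynamic limit is shown to be unique. Explicit criteria are given for the absence and for the presence of Néel order. They prove that random exchange can induce a reentrant Néel phase at every easy-plane anisotropy $0<\lambda<1$, an effect seen numerically by Haas, Riera and Dagotto [Phys. Rev. B **48**, 13174 (1993)].

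PACS: 75.10.Jm, 75.10.Nr, 05.30.Rt

&nbsp;

Quantum spin chains with quenched disorder are among the simplest systems in which randomness, interactions and zero-point motion all matter. Their averaged correlations can be dominated by rare configurations and reach their asymptotic form only at very large distances. This makes finite-size data hard to interpret, and statements that hold for all disorder strengths are correspondingly useful.

We consider the spin-1/2 XXZ chain with random planar exchange,

$$H=\sum_k\Big[(J+\delta_k)\,(S^x_kS^x_{k+1}+S^y_kS^y_{k+1})+\lambda J\,S^z_kS^z_{k+1}\Big],\tag{1}$$

with $J>0$ and $\lambda\ge0$. Without disorder the chain has power-law correlations for $\lambda\le1$ and Néel order for $\lambda>1$. The $\delta_k$ are independent and identically distributed. We assume only that they have a density and a finite variance, which includes the uniform and Gaussian distributions.

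Rotating one spin by $\pi$ about the $z$ axis reverses its two planar couplings. On an open chain, or on a ring with $\prod_k(J+\delta_k)>0$, all signs can thus be removed. This leads to

$$H=\sum_k\Big[t_k(S^x_kS^x_{k+1}+S^y_kS^y_{k+1})+g_kS^z_kS^z_{k+1}\Big],\qquad g_k=g+\Delta\,t_k,\tag{2}$$

with $t_k=|J+\delta_k|$, $g=\lambda J$ and $\Delta=0$. We allow any $g,\Delta\ge0$, so that the random Heisenberg chain ($g=0$, $\Delta=1$) is also covered.

Renormalization group calculations [1,2] predict a random singlet phase whose averaged correlations decay as $l^{-\eta_z}$ with $\eta_z=2$. Haas, Riera and Dagotto [3] diagonalized Eq. (1) on up to 18 sites and concluded that quasi-long-range order survives strong disorder. They also saw the Néel phase bend down to $\lambda\approx0.75$ when the disorder is comparable to $J$. Later simulations disputed the random singlet picture [4], and the discrepancy was attributed to a long crossover [5].

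The general constraints known so far are conditional. In certain clean antiferromagnets, rapid decay of correlations forces dimerization [6,7]. The closest result to ours is that of Kimchi, Nahum and Senthil [8]: in a random chain, decay with an exponent larger than 2 forces a breaking of the statistical translation symmetry. This alternative is usually dismissed by an Imry–Ma argument. However, the rigorous form of that argument [9] only equates the energy densities conjugate to the disorder, and does not show that coexisting states are equal. More recently, a general power-law rule was proposed without proof [10], and a Lieb–Schultz–Mattis theorem was derived for nearly gapped ensembles under a locality assumption [11]. Here we obtain an unconditional bound for Eqs. (1) and (2).

An overbar denotes the quenched average, and $\sigma^\alpha=2S^\alpha$. On a ring with an even number $N$ of sites we take the lowest state with $S^z_{tot}=0$, averaging over any degeneracy. The correlation function is

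$$C_N(l)=\overline{\langle\sigma^z_0\sigma^z_l\rangle}.$$

We write $s_j=(-1)^j\sigma^z_j$ for the staggered spins, and $M_L=\sigma^z_1+\dots+\sigma^z_L$.

The first question is whether disorder can destroy quasi-long-range order.

**Theorem 1.** *Under the above assumptions the following hold.*

*(a) Almost surely, the ground states of Eq. (2) on rings and on open chains with an even number of sites converge to a single state $\omega$, whatever the parity of the end bonds.*

*(b) The averaged transverse correlations tend to zero. The function $c(l)=\overline{\omega(s_0s_l)}$ is nonnegative, and one of two cases occurs:*

- *(N) Néel order: $\liminf_{L\to\infty}L^{-1}\sum_{l=1}^Lc(l)>0$.*
- *(Q) Quasi-long-range order: $c(l)\to0$, but $\overline{\omega(M_L^2)}\to\infty$.*

*(c) In both cases, and for rings with either Hamiltonian (1) or (2),*

$$\lim_{N\to\infty}\ \sum_{l=1}^{N/2}l\,|C_N(l)|=\infty.\tag{3}$$

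Equation (3) excludes exponential decay and every power law with $\eta_z>2$. It even excludes a bound of the form $l^{-2}(\ln l)^{-1-\epsilon}$ uniform in $N$.

The proof uses correlation inequalities to turn the Imry–Ma argument into uniqueness of the state. A string order parameter then separates the two cases, and a Lee–Yang property relates it to the two-point function.

From now on $H$ is multiplied by 4. Let bond $k$ join sites $k$ and $k+1$, and put $A^\alpha_k=-\sigma^\alpha_k\sigma^\alpha_{k+1}$. Then

$$H=-\sum_{k,\alpha}K^\alpha_kA^\alpha_k,\qquad K^x_k=K^y_k=t_k,\quad K^z_k=g_k .$$

These operators square to 1 and obey $A^x_kA^y_k=A^z_k$. Two of them anticommute if they lie on adjacent bonds and have different $\alpha$, and commute otherwise. This is the algebra of the Ashkin–Teller chain [12].

We denote products of operators on even bonds by $a$ or $\tilde a$, and products on odd bonds by $b$. On a ring we work in the subspace $\mathcal S$ in which the three operators $P^\alpha=\prod_{k\ \rm even}A^\alpha_k=\prod_{k\ \rm odd}A^\alpha_k$ equal 1. In both geometries, the normalized trace of $ab$ is 1 if $a=b=1$ and is zero otherwise.

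**Lemma 1.** *Let $\langle\cdot\rangle$ and $\langle\cdot\rangle'$ be Gibbs states at the same temperature with nonnegative couplings $K$ and $K'$. Suppose $K\ge K'$ on even bonds and $K\le K'$ on odd bonds. Then*

$$0\le\langle a\rangle'\le\langle a\rangle,\qquad \langle a\tilde a\rangle\ge\langle a\rangle\langle\tilde a\rangle,\tag{4}$$

$$\big|\langle\tilde a\rangle\langle a\tilde a\rangle'-\langle a\tilde a\rangle\langle\tilde a\rangle'\big|\le\langle a\rangle-\langle a\rangle',\tag{5}$$

$$\big|\langle ab\rangle-\langle ab\rangle'\big|\le\big(\langle a\rangle-\langle a\rangle'\big)+\big(\langle b\rangle'-\langle b\rangle\big),\tag{6}$$

$$|\langle ab\rangle|\le\langle a\rangle.\tag{7}$$

*The same holds with even and odd bonds, and the two states, interchanged.*

These are inequalities of Griffiths–Ginibre type [13], and Eq. (5) is the analogue of an inequality of Lebowitz [14].

*Proof.* On two copies of the system, put

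$$a_\pm=a\otimes1\pm1\otimes a,\qquad b_\pm=1\otimes b\pm b\otimes1 .$$

We claim that any product of such factors has nonnegative trace. Let $\mathcal E$ and $\mathcal O$ be the sets of its even and odd factors. A term of the expanded product is labelled by the subsets $U\subset\mathcal E$ and $V\subset\mathcal O$ in which the second summand is chosen. Its trace vanishes unless the operators in each of $U$, $\mathcal E\setminus U$, $V$ and $\mathcal O\setminus V$ multiply to 1. Hence the contributing pairs $(U,V)$, if there are any, form a group under symmetric difference.

Let $f(U,V)$ count, modulo 2, the anticommuting pairs in which a member of $V$ stands to the left of a member of $U$. It is additive in each argument. Moving the even operators to the left in both copies produces a sign with exponent

$$f(\mathcal E\setminus U,V)+f(U,\mathcal O\setminus V)=f(\mathcal E,V)+f(U,\mathcal O)\pmod 2 .$$

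This sign, multiplied by the explicit signs of the chosen summands, is a character of the group. The sum of a character is either zero or the order of the group, which proves the claim.

In $-(H\otimes1+1\otimes H')$, the operators $(A^\alpha_k)_\pm$ have the nonnegative coefficients $|K^\alpha_k\pm K'^\alpha_k|/2$. Expanding the exponential shows that every product of factors $a_\pm,b_\pm$ has nonnegative expectation.

The choice $a_-$, and the choices $a_+$ and $a_-\tilde a_-$ for two identical copies, give Eq. (4). The choices $\tilde a_\pm(a\tilde a)_\mp$ give Eq. (5). The choices $a_\pm b_\mp$ give

$$|\langle ab\rangle-\langle ab\rangle'|\le\langle a\rangle\langle b\rangle'-\langle a\rangle'\langle b\rangle ,$$

which implies Eq. (6). It also implies Eq. (7), on setting $K'=0$ on all even bonds, because then $\langle a\rangle'=\langle ab\rangle'=0$ for $a\ne1$. ∎

We apply the lemma in the zero-temperature limit, where the states can be identified as follows. Take an open chain whose two end bonds are even. Let $\Phi$ be the product of singlets on its odd bonds, with the two remaining spins polarized along $z$ and $x$. Any $a\neq1$ either anticommutes with an odd bond operator or equals some $P^\alpha=\prod_{k\ \rm even}A_k^\alpha$. In both cases $\langle\Phi|a|\Phi\rangle=0$.

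The vectors $a\Phi$ therefore form an orthonormal basis. The even bond operators permute this basis, and the odd ones are diagonal in it. Since $t_k>0$, the Perron–Frobenius theorem gives a unique ground state, with $P^\alpha=1$. By spin-flip symmetry it has $S^z_{tot}=0$. Marshall's sign rule [15] then gives $\langle A^x_k\rangle=\langle A^y_k\rangle>0$ on every bond.

On a ring, singlets on all odd bonds give in the same way a unique lowest state in $\mathcal S$. The lowest state with $S^z_{tot}=0$ is also unique [15]. Both are eigenvectors of $P^\alpha$ and $(S^z_{tot})^2$, and both overlap with $\Phi$, so they coincide.

Next we construct the thermodynamic limit. To *cut* a bond is to set its couplings to zero. For bonds $p<q$ of equal parity, let $\langle\cdot\rangle_{p,q}$ and $E_{p,q}$ be the ground state and the energy of the segment obtained by cutting $p$ and $q$.

By Lemma 1, cutting odd bonds raises every $\langle a\rangle$ and lowers every $\langle b\rangle$. Cutting even bonds does the opposite. Hence $\langle a\rangle_{p,q}$ and $\langle b\rangle_{p,q}$ converge monotonically as the segment grows, and by Eq. (6) so does $\langle ab\rangle_{p,q}$ converge. Any product of Pauli matrices that is not proportional to some $ab$ is odd under a global $\pi$ rotation, and has zero expectation. We thus obtain a state $\omega^+$ from odd cuts and a state $\omega^-$ from even cuts. They are exchanged by translating the system and its couplings by one site.

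We show that $\omega^+=\omega^-$, beginning with the fluctuation argument of Aizenman and Wehr [9]. Let

$$D_k=|\omega^+(A^x_k)-\omega^-(A^x_k)|,\qquad F=E_{0,2n}-E_{-1,2n+1}.$$

The two Hamiltonians in $F$ differ only on bonds $0$ and $2n$, so $\overline{F^2}$ is bounded uniformly in $n$. For $0<k<2n$, the Hellmann–Feynman theorem and monotonicity give

$$(-1)^k\frac{\partial F}{\partial t_k}=(-1)^k\Big[\langle A^x_k+A^y_k+\Delta A^z_k\rangle_{-1,2n+1}-\langle A^x_k+A^y_k+\Delta A^z_k\rangle_{0,2n}\Big]\ge 2D_k .$$

For a Lipschitz function $\phi$ one has $\mathrm{Cov}(\phi(t),t)=\int\phi'(x)w(x)\,dx$, where $w(x)=\overline{(t-\bar t)\mathbf 1_{t>x}}\ge0$. Consequently

$$\mathrm{Cov}\Big(F,\sum_{k=1}^{2n-1}(-1)^kt_k\Big)\ \ge\ 2(2n-1)\int w(x)\,\overline{D_0|_{t_0=x}}\,dx .$$

The left side is $O(\sqrt n)$ by the Cauchy–Schwarz inequality, so the integral vanishes. Since $t_0$ has a density and $w(t_0)>0$ almost surely, $D_k=0$ almost surely for every $k$.

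Equation (5) extends this equality to all observables. Suppose that $\omega^+(\tilde a)=\omega^-(\tilde a)$. The common value is positive by Eq. (4), because $\tilde a$ is a product of operators $A^x_k$ and $A^y_k$ with positive expectations. For $a=A^x_k$ or $A^y_k$, the right side of Eq. (5) vanishes, so $\omega^+(a\tilde a)=\omega^-(a\tilde a)$. By induction the two states agree on all $a$, and likewise on all $b$. By Eq. (6) they agree on all $ab$.

On a large ring, $\langle a\rangle$ and $\langle b\rangle$ lie between their values for odd and for even cuts. By Eq. (6), rings have the same limit. This proves part (a).

Uniqueness also implies clustering. Let $Q$ and $Q'$ each be a product of an even number of $\sigma^z$, so that each has the form $\pm ab$. Let $Q'_r$ be the translate of $Q'$ by $r$. Enclose $Q$ and $Q'_r$ in disjoint segments of length about $R$, bounded by odd cuts.

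By Eq. (6), the error in replacing $\omega(QQ'_r)$ by the product of the two segment expectations is at most a sum of differences between odd-cut and even-cut expectations. These expectations factorize over the two segments. By part (a), the mean error therefore tends to zero as $R\to\infty$, uniformly in $r$. The two segments have independent couplings, and so

$$\overline{\omega(QQ'_r)}\ \to\ \overline{\omega(Q)}\ \ \overline{\omega(Q')}\qquad(r\to\infty).\tag{8}$$

We now introduce the order parameters. For bonds $u<v$ of equal parity, define the string

$$O^\alpha(u,v)=A^\alpha_{u+1}A^\alpha_{u+3}\cdots A^\alpha_{v-1}=\pm\sigma^\alpha_{u+1}\sigma^\alpha_{u+2}\cdots\sigma^\alpha_v .$$

In particular, $O^z(u,v)=s_{u+1}\cdots s_v$. In the ground state of a segment, $O^\alpha(p,q)=1$. Hence $\langle O^\alpha(p,u)\rangle_{p,q}=\langle O^\alpha(u,q)\rangle_{p,q}$, and by Eq. (4) this quantity decreases as the segment grows.

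Call it $\mu^\alpha_u(R)$ when $p,q=u\mp2R$, and let $\mu^\alpha_u$ be its limit as $R\to\infty$. The average $\mu^\alpha=\overline{\mu^\alpha_u}$ does not depend on $u$, and in particular not on its parity.

Dropping the index $\alpha$, we have

$$\mu_u\mu_v\le\omega(O(u,v))\le\mu_u(R)\,\mu_v(R),\qquad \omega\big(O(u_1,u_2)O(u_3,u_4)\big)\le\prod_{i=1}^4\mu_{u_i}(R).\tag{9}$$

The lower bound follows from Eq. (4), since $O(u,v)=O(p,u)O(p,v)$. The upper bounds hold when the endpoints are at least $4R$ apart. They follow by cutting at distance $2R$ on both sides of each endpoint.

Take two disjoint blocks $B$ and $B'$ of $2\ell$ consecutive bonds. Let $\hat O^\alpha$ be the average of $O^\alpha(u,v)$ over $u\in B$ and $v\in B'$ of one chosen parity. The lower bound in Eq. (9) and the mean ergodic theorem give $\overline{\omega(\hat O)}\ge\mu^2-o(1)$ as $\ell\to\infty$. The last bound and independence give $\overline{\omega(\hat O^2)}\le\big(\overline{\mu_0(R)}\big)^4+O(R/\ell)$. Letting $\ell\to\infty$ and then $R\to\infty$, we find

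$$\overline{\omega\big([\hat O^\alpha-(\mu^\alpha)^2]^2\big)}\to0\qquad(\ell\to\infty),\tag{10}$$

uniformly in the positions of the blocks.

Now take four consecutive blocks. Form $\hat O^x$ from the odd bonds of the first and third, and $\hat O^y$ from the even bonds of the second and fourth. Any two strings in these averages overlap on an odd number of sites, so $\hat O^x$ and $\hat O^y$ anticommute. Equation (10) then forces $\mu^x\mu^y=0$, as in the familiar exclusion between order and disorder parameters [16]. Planar symmetry gives $\mu^x=\mu^y$, and hence

$$\mu^x=0.\tag{11}$$

The product $\sigma^\alpha_0\sigma^\alpha_l=\pm A^\alpha_0\cdots A^\alpha_{l-1}$ has the form $\pm ab$, where $a$ is a long string. Equations (7) and (9) therefore give

$$\limsup_{l\to\infty}\overline{|\omega(\sigma^\alpha_0\sigma^\alpha_l)|}\le(\mu^\alpha)^2.\tag{12}$$

Thus the transverse correlations always decay, and the longitudinal ones decay if $\mu^z=0$.

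For the converse, the two-point function must control correlations between odd products of spins. We write $s_X=\prod_{j\in X}s_j$.

**Lemma 2.** *One has $\omega(s_is_j)\ge0$. Let $I$ and $I'$ be disjoint finite sets and let $\epsilon>0$. There is a constant $\kappa$, depending only on $\epsilon$, $|I|$ and $|I'|$, such that*

$$|\omega(s_Xs_Y)|\le\epsilon+\kappa\sum_{i\in I,\,j\in I'}\omega(s_is_j)\tag{13}$$

*for all $X\subset I$ and $Y\subset I'$ of odd size.*

*Proof.* Put $\nu_j=(1-s_j)/2$. Call a distribution of finitely many spins *Lee–Yang* if $\langle\prod_jz_j^{\nu_j}\rangle\ne0$ whenever all $|z_j|<1$. This class is preserved by conditioning on $s_j=1$ and by reweighting with $z_j^{\nu_j}$, $0<z_j<1$. By Hurwitz's theorem it is also preserved by taking marginals and limits.

We first show that the distribution of the $s_j$ in $\omega$ is Lee–Yang. This is a case of the fermionic Lee–Yang theorem of Rayudu, Misawa, Zhao and Takahashi [17], and we include the short argument.

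On an open chain, the planar part $H_{xy}$ is a free-fermion Hamiltonian. Its hopping matrix $T$ anticommutes with $\Gamma=\mathrm{diag}((-1)^j)$. Let $z_{jm}=e^{-2h_{jm}}$ with $\mathrm{Re}\,h_{jm}>0$, and let $h_m$ be the diagonal matrix with entries $h_{jm}$. Up to a nonzero factor,

$$\mathrm{Tr}\prod_{m=1}^n\Big(e^{-\beta H_{xy}/n}\prod_jz_{jm}^{\nu_j}\Big)=\det\Big(1+\prod_{m=1}^ne^{-\beta T/n}e^{2\Gamma h_m}\Big).$$

The matrix $e^{-\beta T/n}$ preserves the form $\psi^\dagger\Gamma\psi$, while $e^{2\Gamma h_m}$ strictly increases it for $\psi\neq0$. The product thus has no eigenvalue $-1$, and the trace is nonzero. At $z=0$ the trace equals $\langle\text{Néel}|e^{-\beta H_{xy}/n}|\text{Néel}\rangle^n>0$. By Hurwitz's theorem it therefore has no zeros anywhere in the open unit polydisc.

The Ising term multiplies the coefficients of this polynomial by the ferromagnetic weights $e^{\beta g_ks_ks_{k+1}/n}$. This preserves the absence of zeros by Asano's lemma [18]: the coefficientwise product of two multi-affine polynomials without zeros in the open unit polydisc has no zeros there. We now set $z_{jm}=1$ for $m>1$, and let $n$, $\beta$ and the length of the chain tend to infinity in turn. This gives the Lee–Yang property of $\omega$.

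Every Lee–Yang distribution has $\langle s_j\rangle\ge0$, as its one-spin marginals show. Moreover, if all $\langle s_j\rangle$ vanish, it is invariant under reversal of all spins. To see this, number the spins $j=0,1,\dots$ and consider $p(\zeta)=\langle\zeta^{\sum_j2^j\nu_j}\rangle$. This polynomial has degree at most $d=\sum_j2^j$, and its roots satisfy $|\zeta_i|\ge1$. Now

$$\frac d2=p'(1)=\sum_i\mathrm{Re}\,\frac1{1-\zeta_i},$$

and each term is at most $1/2$, with equality only if $|\zeta_i|=1$. So $p$ has $d$ roots, all on the unit circle. Since it is real and $p(1)=1$, it is palindromic, which is the stated invariance.

Consider now a reversal-invariant Lee–Yang distribution on $I\cup I'$. It satisfies $\langle s_is_j\rangle=\langle s_j\mid s_i=1\rangle\ge0$. Suppose that all these correlations between $I$ and $I'$ vanish.

Given $s_i=1$ for some $i\in I$, the spins in $I'$ then have a reversal-invariant distribution. By symmetry they have the same distribution given $s_i=-1$, so they are independent of $s_i$. Hence every $s_i$ keeps zero mean after reweighting by $\prod_{j\in I'}z_j^{\nu_j}$. The reweighted distribution on $I$ is therefore reversal invariant, and $\langle s_X\prod_{j\in I'}z_j^{\nu_j}\rangle=0$ for all $0<z_j<1$. It follows that $\langle s_Xs_Y\rangle=0$.

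The reversal-invariant Lee–Yang distributions on $I\cup I'$ form a compact set. On the closed subset where $|\langle s_Xs_Y\rangle|\ge\epsilon$, the sum in Eq. (13) is positive, and hence bounded away from zero. ∎

We can now prove part (b). Suppose first that $\mu^z>0$. Form $\hat O^z$ from the even bonds of $B$ and $B'$, and again from their odd bonds. By Eq. (10) we can fix $\ell$ so that the product of these two operators has mean at least $(\mu^z)^4/2$, wherever the blocks lie.

This product is an average of terms $s_Xs_Y$, where $X\subset B$ and $Y\subset B'$ are the sites between an even and an odd bond. Both sets have odd size. Averaging Eq. (13) with $\epsilon=(\mu^z)^4/4$ gives

$$\sum_{i\in B,\,j\in B'}c(j-i)\ge\frac{(\mu^z)^4}{4\kappa}$$

at every separation of the blocks. This is case (N).

Suppose instead that $\mu^z=0$, so that $c(l)\to0$ by Eq. (12). Under the combined quantum and quenched average, the $\sigma^z_j$ form a stationary sequence, whose shift we call $\theta$. This sequence is mixing. Indeed, even products of spins decorrelate by Eq. (8), odd products decorrelate by Eq. (13), and an even product is orthogonal to an odd one by symmetry.

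We use the coboundary argument of Refs. [7,19]. If $\overline{\omega(M_L^2)}$ were bounded along a subsequence, then $M_L$ would have a weak limit point $\varphi$ in $L^2$. We have $M_L-M_L\circ\theta=\sigma^z_1-\sigma^z_{L+1}$, and $\sigma^z_{L+1}$ tends weakly to zero by mixing. Thus

$$\varphi-\varphi\circ\theta=\sigma^z_1=\pm1 .$$

The function $e^{i\pi\varphi}$ would then change sign under $\theta$, which contradicts mixing. This is case (Q).

For part (c), let $\Sigma_N$ be the sum in Eq. (3). Because $S^z_{tot}=0$, the mean of $M_L^2$ equals minus the sum of the correlations between sites inside and outside $[1,L]$. There are at most $2l$ such pairs at distance $l$. Therefore

$$\overline{\langle M_L^2\rangle}\le2\Sigma_N,\qquad \overline{\langle(s_1+\dots+s_L)^2\rangle}\le L\,(1+2\Sigma_N).\tag{14}$$

For Hamiltonian (2), the left sides converge to their values in $\omega$ as $N\to\infty$. In case (Q) the first of these diverges with $L$, and in case (N) the second grows as $L^2$. Either way, $\Sigma_N\to\infty$.

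For Hamiltonian (1), the left sides of Eq. (14) are averages of nonnegative quantities. We may therefore discard the samples with $\prod_k(J+\delta_k)<0$. Given any finite set of couplings, the probability of the remaining samples tends to $1/2$, or equals 1 if the sign is not random. At least half of each limiting value is thus retained. This completes the proof of Theorem 1.

We turn to the boundary between the two phases. The proof above identifies (N) with $\mu^z>0$, and this condition can be decided in two explicit regions.

**Theorem 2.** *Under the same assumptions, (Q) holds if $g_k\le t_k$ almost surely, and (N) holds if*

$$\overline{\ln g_k}>\overline{\ln 2t_k}.\tag{15}$$

*Proof.* For the first statement we use a standard positivity argument [20]. Choose a basis in which the $\sigma^y_j$ are diagonal and $\sigma^x_j$ has off-diagonal entries $(-1)^j$. Then $A^x_k$ is a permutation matrix, and

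$$t_kA^x_k+g_kA^z_k=A^x_k\,(t_k+g_kA^y_k)$$

has nonnegative entries. The ground state of a segment therefore has nonnegative amplitudes. The entries of $O^x$ are the absolute values of those of $O^z$. Hence $\mu^z\le\mu^x$, which vanishes by Eq. (11).

For the second statement, take $u$ odd and $p=u-2R$, and work first at positive temperature. By Lemma 1, $\langle O^z(p,u)\rangle$ can only decrease if we cut the even bond $u+1$ and send $g_v\to\infty$ on the odd bonds $v=p+2,p+4,\dots,u$.

In this limit each of these bonds carries one Ising spin $\tau^z_v=s_v=s_{v+1}$. We also put $\tau^z_p=s_{p+1}$. The operators $A^x_v$ and $A^y_v$ both act as the flip $\tau^x_v$. The planar terms on the even bonds are projected out, since they anticommute with the adjacent $A^z_v$. What remains is the transverse-field Ising chain

$$H_{I}=-\sum_{v}\big(g_{v-1}\,\tau^z_{v-2}\tau^z_v+2t_v\,\tau^x_v\big),$$

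with no field on $\tau_p$, and $O^z(p,u)=\tau^z_p\tau^z_u$.

The ground-state expectation of this operator is the surface magnetization, which is known exactly for arbitrary couplings [21]. Inserting that formula gives

$$\mu^z_u(R)\ \ge\ \Big[1+\sum_{n=1}^{R}\ \prod_{m=0}^{n-1}\Big(\frac{2t_{u-2m}}{g_{u-2m-1}}\Big)^2\Big]^{-1/2}.$$

Under condition (15), the series converges almost surely as $R\to\infty$, by the law of large numbers. Thus $\mu^z>0$. ∎

For $g=0$ and $0\le\Delta\le1$, which includes the random Heisenberg chain, Theorem 2 gives (Q) at every disorder strength. For Hamiltonian (1), it gives Néel order whenever

$$\lambda>2\exp\overline{\ln|1+\delta_k/J|}.\tag{16}$$

The right side is a geometric mean, which zero-mean disorder can make arbitrarily small.

To exhibit reentrance, fix any $0<\lambda<1$. Let $\delta_k=\pm W\xi_k$, with equally likely signs and with $\xi_k$ uniform on $[1-\lambda^2/4,\,1]$. As the disorder strength $W$ increases, the chain passes through three regimes:

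(1) For $0<W\le(1-\lambda)J$, every $t_k\ge\lambda J$. The chain has quasi-long-range order.

(2) At $W=J$, we have $\overline{\ln(t_k/J)}\le\frac12[\ln(\lambda^2/4)-1+\ln2]$. The right side of Eq. (16) is then at most $\lambda\sqrt{2/e}<\lambda$. By continuity, the chain has Néel order on an interval around $W=J$.

(3) For $W\ge(1+\lambda)J/(1-\lambda^2/4)$, again every $t_k\ge\lambda J$. Néel order disappears, and quasi-long-range order returns.

Order induced by random exchange, as proposed in Ref. [3], therefore occurs in the thermodynamic limit of Hamiltonian (1).

Our results agree with the random singlet picture [1,2], whose exponent $\eta_z=2$ is the largest that Eq. (3) permits. We have not proved the matching upper bound on the correlations, and the method does not apply to $\lambda<0$. The criteria of Theorem 2 also leave a gap. For $\delta_k$ uniform on $[-W,W]$, they give (Q) when $\lambda\le1-W/J$, and (N) at $W=J$ when $\lambda>4/e$. Thus they do not confirm the numerical value $\lambda\approx0.75$ found for that distribution. Theorem 1, however, holds throughout the intermediate region.

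In summary, continuously distributed exchange disorder cannot destroy quasi-long-range order in the antiferromagnetic spin-1/2 XXZ chain, whatever its strength. The ground state has a unique thermodynamic limit, and its averaged longitudinal correlations either show Néel order or decay no faster than $l^{-2}$ in the sense of Eq. (3). At every anisotropy $0<\lambda<1$, a suitable zero-mean disorder first creates Néel order and then removes it.

---

[1] C. A. Doty and D. S. Fisher, Phys. Rev. B **45**, 2167 (1992).

[2] D. S. Fisher, Phys. Rev. B **50**, 3799 (1994).

[3] S. Haas, J. Riera, and E. Dagotto, Phys. Rev. B **48**, 13174 (1993); cond-mat/9308026.

[4] K. Hamacher, J. Stolze, and W. Wenzel, Phys. Rev. Lett. **89**, 127202 (2002).

[5] N. Laflorencie and H. Rieger, Phys. Rev. Lett. **91**, 229701 (2003); N. Laflorencie, H. Rieger, A. W. Sandvik, and P. Henelius, Phys. Rev. B **70**, 054430 (2004).

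[6] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).

[7] M. Aizenman, S. Goldstein, and J. L. Lebowitz, J. Stat. Phys. **103**, 601 (2001).

[8] I. Kimchi, A. Nahum, and T. Senthil, Phys. Rev. X **8**, 031028 (2018).

[9] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990); R. L. Greenblatt, M. Aizenman, and J. L. Lebowitz, Phys. Rev. Lett. **103**, 197201 (2009).

[10] Y. Panahi, S. Sahu, N. Manjunath, and C. Wang, arXiv:2602.02648.

[11] J. Yi and C. Wang, arXiv:2605.28949.

[12] M. Kohmoto, M. den Nijs, and L. P. Kadanoff, Phys. Rev. B **24**, 5229 (1981).

[13] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); C. Benassi, B. Lees, and D. Ueltschi, J. Stat. Phys. **164**, 1157 (2016).

[14] J. L. Lebowitz, J. Stat. Phys. **16**, 463 (1977).

[15] W. Marshall, Proc. R. Soc. London A **232**, 48 (1955); E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962). For $t_k>0$, the lowest state at fixed $S^z_{tot}$ is unique, and its amplitudes are strictly positive after one sublattice is rotated by $\pi$ about $z$.

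[16] M. Levin, Commun. Math. Phys. **378**, 1081 (2020).

[17] C. Rayudu, T. Misawa, A. Zhao, and J. Takahashi, arXiv:2609.23942.

[18] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); D. Ruelle, Ann. Math. **171**, 589 (2010).

[19] V. P. Leonov, Theory Probab. Appl. **6**, 87 (1961).

[20] J. Fröhlich and D. Ueltschi, J. Math. Phys. **56**, 053302 (2015).

[21] I. Peschel, Phys. Rev. B **30**, 6783 (1984); F. Iglói and H. Rieger, Phys. Rev. B **57**, 11404 (1998). For $H=-\sum_{j=1}^{R}(J_j\tau^z_j\tau^z_{j+1}+h_j\tau^x_j)$ with $\tau^z_{R+1}=1$, the ground state has $\langle\tau^z_1\rangle=[1+\sum_{n=1}^{R}\prod_{j=1}^n(h_j/J_j)^2]^{-1/2}$.
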